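\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dens}{\mathrm{d}}
\newcommand{\ud}{\overline{\mathrm{d}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xmt}{(X,\mu,T)}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\Folner}{F\o{}lner}

\title[A short proof for infinite unrestricted sumsets]{A short proof of the density theorem for infinite unrestricted sumsets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charamaras, Kousek, Mountakis and Radi\'c found density thresholds above which a subset of a countable abelian group contains $B+B$, or a shift of it, for some infinite set $B$. We give a short, self-contained proof of their theorem, with the same hypotheses and the same constants. The original proof is built on the Kronecker factor. Ours uses a covering by maximal finite cliques and the mean ergodic theorem, and needs no structure theory or harmonic analysis. The same argument gives a new proof of \Erdos{}'s $B+B+t$ conjecture.
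\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hindman's theorem \cite{Hindman} finds, in every finite coloring of $\N$, an infinite set whose finite sums all have the same color. Looking for a density analogue, \Erdos{} conjectured that every set of positive density contains a shift of a \emph{restricted sumset}
\[
B\oplus B=\{b+b'\colon b,b'\in B,\ b\neq b'\}
\]
with $B$ infinite. Kra, Moreira, Richter and Robertson proved this in \cite{KMRR}, and Charamaras and Mountakis extended it to the abelian groups in which $2G=\{g+g\colon g\in G\}$ has finite index. Below, $\ud_\Phi$ denotes upper density along a \Folner{} sequence $\Phi$; the definitions are recalled at the end of this section.

\begin{theorem}[\cite{KMRR}, {\cite[Corollary 1.13]{CM}}]\label{thm:restricted}
Let $G$ be a countably infinite abelian group with $[G:2G]<\infty$, and let $A\subset G$ satisfy $\ud_\Phi(A)>0$ for some \Folner{} sequence $\Phi$. Then $t+(B\oplus B)\subset A$ for some infinite $B\subset A$ and some $t\in G$.
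\end{theorem}

For the \emph{unrestricted sumset} $B+B=\{b+b'\colon b,b'\in B\}$, positive density is not enough. Kousek and Radi\'c \cite{KR} determined the sharp thresholds in $\N$, and Charamaras, Kousek, Mountakis and Radi\'c \cite{CKMR} treated abelian groups. Their thresholds depend on how the \Folner{} sequence behaves under the doubling map $D(g)=2g$. For $C\subset G$, write $C/2=D^{-1}(C)$.

\begin{definition}[{\cite[Definition 1.2]{CKMR}}]
The \emph{doubling ratio} of a \Folner{} sequence $\Phi$ is
\[
\alpha_\Phi=\liminf_{N\to\infty}\frac{|\Phi_N\cap(\Phi_N/2)|}{|\Phi_N|}.
\]
If it is positive, $\Phi$ is called \emph{quasi-invariant with respect to doubling}.
\end{definition}

The purpose of this article is to give a short proof of the main theorem of \cite{CKMR}.

\begin{theorem}[{\cite[Theorem 1.3]{CKMR}}]\label{thm:main}
Let $G$ be a countably infinite abelian group for which $\ell=[G:2G]$ and $r=|\ker(D)|$ are finite, and let $\Phi$ be a \Folner{} sequence in $G$ with $\alpha_\Phi>0$. Every $A\subset G$ has the following properties.
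\begin{enumerate}
\item\label{it:shift} If $\displaystyle\ud_\Phi(A)>1-\frac{\ell\alpha_\Phi}{\ell+r}$, then $t+B+B\subset A$ for some infinite $B\subset G$ and some $t\in G$.
\vspace{1mm}
\item\label{it:noshift} If $\displaystyle\ud_\Phi(A)>1-\frac{\alpha_\Phi}{\ell+r}$, then $B+B\subset A$ for some infinite $B\subset G$.
\vspace{1mm}
\item\label{it:even} If $\displaystyle\ud_\Phi(A\cap 2G)>\frac1\ell-\frac{\alpha_\Phi}{\ell+r}$, then $B+B\subset A$ for some infinite $B\subset G$.
\end{enumerate}
\end{theorem}

The difficulty of Theorem \ref{thm:main} lies in a dynamical statement, \cite[Theorem 2.5]{CKMR}. Its proof passes to an extension with a continuous map onto the Kronecker factor, builds a measure on the product space by disintegrating over that factor, and applies genericity and support theorems from \cite{CM} for a continuous ergodic decomposition of the product system. Kousek \cite{Kousek} has since strengthened Theorem \ref{thm:main} by changing the correspondence principle, while quoting the same dynamical statement. The Kronecker factor also underlies the short proofs of the weaker $B+C$ conjecture in \cite{Host} and \cite{KMRRshort}. For other recent work on infinite sumsets, including a model-theoretic approach, see \cite{KMRRfinite,LS,MP}.

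We prove the dynamical statement, in the form of Theorem \ref{thm:dyn}, without any of this machinery. It asks for an infinite clique in a certain graph on $G$. If there is none, then each point of the relevant open set can be labelled by a maximal finite clique (Lemma \ref{lem:cliques}). Let $R_i$ be the set of times at which the orbit of a typical point carries the $i$th label. Maximality produces points $y$ such that $T_{f+g}y$ avoids the target set for all $g\in R_i$ and all $f$ in a prescribed \emph{finite} part of $R_i$. We would like to take $f=g$. Lemma \ref{lem:diagonal} shows that this is allowed for most $g$, simply because a countable intersection is close in measure to a finite one. The mean ergodic theorem for $g\mapsto T_{2g}$ then gives a contradiction.

Several ingredients come from earlier work. The reduction in Section \ref{sec:reduction} is a streamlined version of the one in \cite{CKMR}, which builds on \cite{KR} and on Furstenberg's correspondence principle \cite{Furstenberg}. Growing $B$ one element at a time along an orbit is as in \cite{KMRR}. Lemma \ref{lem:intersectivity} is a form of Bergelson's intersectivity lemma \cite{Bergelson}, which was applied to infinite sumsets in \cite{DGJLLM}. Replacing infinitely many translates by finitely many is in the spirit of the proof of Jin's theorem in \cite{BBF} and of the sampling method of Croot and Sisask \cite{CS}. To our knowledge, the way Lemmas \ref{lem:cliques} and \ref{lem:diagonal} combine to replace the Kronecker factor is new. The only results we quote are the two textbook facts stated in Section \ref{sec:background}.

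The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:reduction} and \ref{sec:proof}. Section \ref{sec:further}, which is not needed for it, shows that Theorem \ref{thm:restricted} and Kousek's refinement also follow.

\medskip
\noindent\textbf{Notational conventions.}
Throughout, $G$ is a countably infinite abelian group with $\ell=[G:2G]<\infty$. A \emph{\Folner{} sequence} $\Phi=(\Phi_N)_{N\in\N}$ consists of nonempty finite subsets of $G$ with $|(\Phi_N+h)\setminus\Phi_N|=o(|\Phi_N|)$ for each $h\in G$. We put
\[
\ud_\Phi(A)=\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|},
\]
and write $\dens_\Phi(A)$ when the limit exists. An empty intersection of subsets of a space $X$ is understood to be $X$.

\section{Reduction of Theorem \ref{thm:main} to a dynamical statement}\label{sec:reduction}

We first reduce Theorem \ref{thm:main} to its second statement. After recalling the necessary background, we state the dynamical theorem and deduce Theorem \ref{thm:main} from it.

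\subsection{Relations between the three statements}

By the \Folner{} property, the proportions of $\Phi_N$ occupied by a set and by a fixed translate of it differ by $o(1)$. Hence $\ud_\Phi$ is translation invariant, and each of the $\ell$ cosets of $2G$ has density $1/\ell$.

\begin{lemma}\label{lem:three}
If statement \eqref{it:noshift} of Theorem \ref{thm:main} holds for all $A\subset G$, then so do statements \eqref{it:even} and \eqref{it:shift}.
\end{lemma}

\begin{proof}
Put $\delta=\alpha_\Phi/(\ell+r)$. If $\ud_\Phi(A\cap2G)>1/\ell-\delta$, then $A'=A\cup(G\setminus 2G)$ has upper density greater than $1-\delta$, so $B+B\subset A'$ for some infinite $B$. Passing to an infinite subset, we may assume that $B$ lies in one coset of $2G$. Then $B+B\subset A'\cap 2G\subset A$, which proves \eqref{it:even}.

If $\ud_\Phi(A)>1-\ell\delta$, then by subadditivity $\ud_\Phi(A\cap(t+2G))>1/\ell-\delta$ for some $t\in G$. Applying \eqref{it:even} to $A-t$ proves \eqref{it:shift}.
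\end{proof}

\subsection{Background from ergodic theory}\label{sec:background}

A \emph{$G$-system} $\xmt$ consists of a compact metric space $X$, an action $T=(T_g)_{g\in G}$ of $G$ on $X$ by homeomorphisms, and an invariant Borel probability measure $\mu$. It is \emph{ergodic} if every invariant Borel set has measure $0$ or $1$, or equivalently if every invariant function in $L^2(\mu)$ is constant. We use two standard facts (see \cite[Chapter 8]{EW}).

\begin{enumerate}[(a)]
\item\label{fact:extreme} The invariant Borel probability measures of an action form a weak$^*$ compact convex set whose extreme points are ergodic. So if this set is nonempty, then by the Krein--Milman theorem every continuous affine function on it attains its maximum at an ergodic measure.
\item\label{fact:mean} (Mean ergodic theorem.) For any $G$-system, any \Folner{} sequence $\Phi$ and any $\varphi\in L^2(\mu)$, the averages $|\Phi_N|^{-1}\sum_{g\in\Phi_N}\varphi\circ T_g$ converge in $L^2(\mu)$ to an invariant function.
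\end{enumerate}

\begin{lemma}\label{lem:mean}
Let $\xmt$ be an ergodic $G$-system, $\Phi$ a \Folner{} sequence, and $Y,C\subset X$ Borel sets. Then
\begin{align}
\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{g\in\Phi_N}\mu(Y\cap T_g^{-1}C)&=\mu(Y)\mu(C),\label{eq:mean1}\\
\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{g\in\Phi_N}\mu(Y\cap T_{2g}^{-1}C)&\leq\ell\,\mu(Y)\mu(C).\label{eq:mean2}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:mean1} is immediate from \eqref{fact:mean} and ergodicity. By \eqref{fact:mean} for the action $g\mapsto T_{2g}$, the averages of $\one_C\circ T_{2g}$ converge to a $2G$-invariant function $\psi\geq0$ with integral $\mu(C)$. If $g_1=0,g_2,\dots,g_\ell$ represent the cosets of $2G$, then $\sum_j\psi\circ T_{g_j}$ is $G$-invariant, hence equal to $\ell\mu(C)$ almost everywhere. Thus $\psi\leq\ell\mu(C)$, and integrating over $Y$ gives \eqref{eq:mean2}.
\end{proof}

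\begin{lemma}\label{lem:visits}
Let $\xmt$ be a $G$-system and let $a\in X$ have dense orbit. If $V\subset X$ is open and $\mu(V)>0$, then $S=\{t\in G\colon T_ta\in V\}$ is infinite.
\end{lemma}

\begin{proof}
If the open set $V\cap T_h^{-1}V$ is nonempty, then it meets the orbit of $a$, so $h\in S-S$. Were $S$ finite, we could choose $h_1,h_2,\ldots\in G$ with pairwise differences outside $S-S$. The sets $T_{h_n}^{-1}V$ would then be pairwise disjoint and of equal positive measure, which is impossible.
\end{proof}

\subsection{The dynamical statement and the correspondence principle}

The following is our version of \cite[Theorem 2.5]{CKMR}. It is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:dyn}
Let $\xmt$ be an ergodic $G$-system, let $a\in X$ have dense orbit, and let $E_1,E_2\subset X$ be open sets with
\[
\mu(E_1)+\ell\mu(E_2)>\ell .
\]
Then there is an infinite set $B\subset G$ such that
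\begin{equation}\label{eq:clique}
T_ba\in E_1\ \text{ for all }b\in B,\qquad T_{b+b'}a\in E_2\ \text{ for all distinct }b,b'\in B.
\end{equation}
\end{theorem}

To apply it we need only the usual correspondence principle, for two sets at once.

\begin{lemma}\label{lem:corr}
Let $A_1,A_2\subset G$ and let $\Psi$ be a \Folner{} sequence. There are an ergodic $G$-system $\xmt$, a point $a\in X$ with dense orbit, and clopen sets $E_1,E_2\subset X$ such that $A_j=\{g\in G\colon T_ga\in E_j\}$ for $j=1,2$ and
\begin{equation}\label{eq:corr}
\mu(E_1)+\ell\mu(E_2)\geq\limsup_{N\to\infty}\frac{|A_1\cap\Psi_N|+\ell\,|A_2\cap\Psi_N|}{|\Psi_N|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ act on $(\{0,1\}^2)^G$ by $(T_gx)(h)=x(h+g)$. Let $X$ be the orbit closure of the point $a(h)=(\one_{A_1}(h),\one_{A_2}(h))$, and let $E_j$ be the set of $x\in X$ for which the $j$th entry of $x(0)$ is $1$. Take a weak$^*$ limit point of $|\Psi_N|^{-1}\sum_{g\in\Psi_N}\delta_{T_ga}$ along a subsequence that realizes the upper limit in \eqref{eq:corr}. It is invariant by the \Folner{} property, and it satisfies \eqref{eq:corr} because $E_1,E_2$ are clopen. For the same reason $\nu\mapsto\nu(E_1)+\ell\nu(E_2)$ is continuous, so \eqref{fact:extreme} gives an ergodic measure satisfying \eqref{eq:corr}.
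\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:dyn} implies Theorem \ref{thm:main}]
By Lemma \ref{lem:three} it suffices to prove \eqref{it:noshift}, so let $\ud_\Phi(A)>1-\alpha_\Phi/(\ell+r)$. Put $\Psi_N=\Phi_N\cap(\Phi_N/2)$, discarding the finitely many $N$ for which this set is empty.

Fix $h\in G$. If $g\in\Psi_N$ and $g+h\notin\Psi_N$, then $g+h\notin\Phi_N$ or $2g+2h\notin\Phi_N$. As $D$ is at most $r$-to-one,
\begin{equation}\label{eq:folner}
|(\Psi_N+h)\setminus\Psi_N|\leq|(\Phi_N+h)\setminus\Phi_N|+r\,|(\Phi_N+2h)\setminus\Phi_N|=o(|\Phi_N|).
\end{equation}
Since $\alpha_\Phi>0$, it follows that $\Psi$ is a \Folner{} sequence. Moreover,
\[
|\Psi_N\setminus(A/2)|\leq r\,|\Phi_N\setminus A|\qquad\text{and}\qquad|\Psi_N\setminus A|\leq|\Phi_N\setminus A|,
\]
and therefore
\[
\limsup_{N\to\infty}\frac{|(A/2)\cap\Psi_N|+\ell\,|A\cap\Psi_N|}{|\Psi_N|}
\geq 1+\ell-\frac{(\ell+r)\bigl(1-\ud_\Phi(A)\bigr)}{\alpha_\Phi}>\ell .
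\]
Lemma \ref{lem:corr}, with $A_1=A/2$ and $A_2=A$, and Theorem \ref{thm:dyn} now give an infinite set $B\subset A/2$ with $B\oplus B\subset A$. Together these inclusions say that $B+B\subset A$.
\end{proof}

\section{Maximal cliques and the proof of the dynamical statement}\label{sec:proof}

In this section we fix $\xmt$, $a$, $E_1$ and $E_2$ as in Theorem \ref{thm:dyn}, together with an arbitrary \Folner{} sequence $\Phi$. We write $C=X\setminus E_2$, so that the hypothesis of the theorem reads
\begin{equation}\label{eq:hyp}
\mu(E_1)>\ell\mu(C).
\end{equation}

\subsection{Cliques, return times and the diagonal}

Call a set $B\subset G$ a \emph{clique} if it satisfies \eqref{eq:clique}. The empty set is a clique, and our goal is to find an infinite one. For a finite clique $\beta$, define
\[
V_\beta=E_1\cap\bigcap_{b\in\beta}T_b^{-1}E_2
\qquad\text{and}\qquad
X_\beta=V_\beta\setminus\bigcup_{\gamma\supsetneq\beta}V_\gamma,
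\]
where $\gamma$ ranges over finite cliques. Then $V_\beta$ is open and $X_\beta$ is a Borel subset of $V_\beta$. It consists of the points $x$ for which $\beta$ is maximal among the finite cliques with $x\in V_\beta$.

\begin{lemma}\label{lem:cliques}
If there is no infinite clique, then the countably many sets $X_\beta$ cover $E_1$. Moreover, for every finite clique $\beta$ and every $g\in G\setminus\beta$,
\begin{equation}\label{eq:maximal}
T_ga\in V_\beta\quad\Longrightarrow\quad T_gX_\beta\subset C.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in E_1=V_\emptyset$ and start with $\beta=\emptyset$. As long as $x\notin X_\beta$, replace $\beta$ by a strictly larger finite clique $\gamma$ with $x\in V_\gamma$. This process stops, since otherwise the union of the cliques chosen would be an infinite clique. Hence $x$ lies in some $X_\beta$.

If $g\notin\beta$ and $T_ga\in V_\beta$, then $\beta\cup\{g\}$ is a clique strictly containing $\beta$. So $X_\beta$ is disjoint from $V_{\beta\cup\{g\}}=V_\beta\cap T_g^{-1}E_2$, which proves \eqref{eq:maximal}.
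\end{proof}

Next comes the form of Bergelson's intersectivity lemma \cite{Bergelson} that we need.

\begin{lemma}\label{lem:intersectivity}
For any Borel sets $X_1,\dots,X_k\subset X$ there are $R_1,\dots,R_k\subset G$ such that $\ud_\Phi(\bigcup_iR_i)\geq\mu(\bigcup_iX_i)$ and, for every finite $F\subset G$, the set
\[
U_F=\bigcap_{i=1}^k\ \bigcap_{f\in R_i\cap F}T_f^{-1}X_i
\]
has positive measure.
\end{lemma}

\begin{proof}
There are countably many finite intersections of sets of the form $T_g^{-1}X_i$. Let $Z$ be the union of those that have measure zero, so $\mu(Z)=0$. Put $X'=\bigcup_iX_i$. The functions $\varphi_N=|\Phi_N|^{-1}\sum_{g\in\Phi_N}\one_{X'}\circ T_g$ take values in $[0,1]$ and have integral $\mu(X')$, so $\int\limsup_N\varphi_N\,d\mu\geq\mu(X')$ by Fatou's lemma. Hence some $p\notin Z$ satisfies $\limsup_N\varphi_N(p)\geq\mu(X')$. The sets $R_i=\{g\in G\colon T_gp\in X_i\}$ then satisfy the density bound. Each $U_F$ is a finite intersection of the above kind and contains $p$, so it has positive measure.
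\end{proof}

The last lemma passes from the sums $f+g$ to the diagonal $2g$.

\begin{lemma}\label{lem:diagonal}
Let $R_1,\dots,R_k\subset G$, and suppose that for every finite $F\subset G$ the set
\[
Y_F=\bigcap_{i=1}^k\ \bigcap_{f\in R_i\cap F}\ \bigcap_{g\in R_i}T_{f+g}^{-1}C
\]
has positive measure. Then $\ud_\Phi(\bigcup_iR_i)\leq\ell\mu(C)$.
\end{lemma}

\begin{proof}
For $F\subset G$ put $W_i(F)=\bigcap_{f\in R_i\cap F}T_f^{-1}C$. As $F$ runs through a sequence of finite sets increasing to $G$, the sets $W_i(F)$ decrease to $W_i(G)$. Given $\varepsilon>0$, we can therefore fix a finite $F$ for which
\[
\Delta=\bigcup_{i=1}^k\bigl(W_i(F)\setminus W_i(G)\bigr)
\]
has measure less than $\varepsilon$.

Let $y\in Y_F$ and $g\in R_i$. By the definition of $Y_F$ we have $T_gy\in W_i(F)$. So either $T_gy\in\Delta$ or $T_gy\in W_i(G)$. In the second case $T_{2g}y\in C$, because $g\in R_i$ gives $W_i(G)\subset T_g^{-1}C$. Writing $R=\bigcup_iR_i$, we conclude that for every $g\in G$,
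\[
\one_R(g)\,\mu(Y_F)\leq\mu(Y_F\cap T_g^{-1}\Delta)+\mu(Y_F\cap T_{2g}^{-1}C).
\]
Average over $g\in\Phi_N$, apply Lemma \ref{lem:mean}, and divide by $\mu(Y_F)>0$. This yields $\ud_\Phi(R)\leq\varepsilon+\ell\mu(C)$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{The proof of Theorem \ref{thm:dyn}}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Suppose that there is no infinite clique. By Lemma \ref{lem:cliques} and \eqref{eq:hyp}, there are finite cliques $\beta_1,\dots,\beta_k$ such that the sets $X_i=X_{\beta_i}$ satisfy $\mu(\bigcup_iX_i)>\ell\mu(C)$. Take $R_i$ and $U_F$ from Lemma \ref{lem:intersectivity}, so that $\ud_\Phi(\bigcup_iR_i)>\ell\mu(C)$, and define $Y_F$ as in Lemma \ref{lem:diagonal}. We will show that
\begin{equation}\label{eq:goal}
\mu(Y_F)\geq\mu(U_F)\qquad\text{for every finite }F\subset G.
\end{equation}
Since $\mu(U_F)>0$, this contradicts Lemma \ref{lem:diagonal}.

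Fix $F$, and let $F'\subset G$ be another finite set. The open set
\[
V=\bigcap_{i=1}^k\ \bigcap_{g\in R_i\cap F'}T_g^{-1}V_{\beta_i}
\]
contains $U_{F'}$, so it has positive measure. By Lemma \ref{lem:visits} we can choose $t$ outside the finite set $\bigcup_i(\beta_i-F')$ with $T_ta\in V$. For $g\in R_i\cap F'$ we then have $T_{t+g}a\in V_{\beta_i}$ and $t+g\notin\beta_i$, so \eqref{eq:maximal} gives $T_{t+g}X_i\subset C$. Consequently, for all $u\in U_F$, $f\in R_i\cap F$ and $g\in R_i\cap F'$,
\[
T_{f+g}(T_tu)=T_{t+g}(T_fu)\in T_{t+g}X_i\subset C.
\]
In other words, the set
\[
Y_{F,F'}=\bigcap_{i=1}^k\ \bigcap_{f\in R_i\cap F}\ \bigcap_{g\in R_i\cap F'}T_{f+g}^{-1}C
\]
contains $T_tU_F$. Thus $\mu(Y_{F,F'})\geq\mu(U_F)$, a bound that depends on neither $t$ nor $F'$. As $F'$ increases to $G$, the sets $Y_{F,F'}$ decrease to $Y_F$, and \eqref{eq:goal} follows.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

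\section{Further consequences of the dynamical statement}\label{sec:further}

Theorem \ref{thm:dyn} does not require $\ker(D)$ to be finite, and it gives the restricted sumset theorem in a few lines.

\begin{proof}[Proof of Theorem \ref{thm:restricted}]
Choose $t\in G$ such that $A'=(A-t)\cap2G$ has $\ud_\Phi(A')>0$. Apply Lemma \ref{lem:corr} with $A_1=2G$, $A_2=A'$ and $\Psi=\Phi$, and call the two resulting clopen sets $H$ and $E$. As the orbit of $a$ is dense, $E\subset H$, and the translates of $H$ by representatives of the cosets of $2G$ partition $X$. So $\mu(H)=1/\ell$, and \eqref{eq:corr} gives $\mu(E)>0$.

The set $E_2=E\cup(X\setminus H)$ satisfies $\ell\mu(E_2)=\ell-1+\ell\mu(E)$. By ergodicity there is a finite $S\subset G$ such that $E_1=\bigcup_{s\in S}T_s^{-1}E$ has measure greater than $1-\ell\mu(E)$. Theorem \ref{thm:dyn} gives an infinite set $B_0\subset\bigcup_{s\in S}(A'-s)$ with $B_0\oplus B_0\subset A'\cup(G\setminus2G)$. Passing to an infinite subset, we may assume that $B_0$ lies in one coset of $2G$ and in one of the sets $A'-s$. Then $B_0\oplus B_0\subset A-t$. Hence $B=B_0+s+t$ satisfies $B\subset A$ and $B\oplus B\subset A+t+2s$.
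\end{proof}

\begin{remark}
Assume that $r=|\ker(D)|$ is finite, and write $\Phi/2=(\Phi_N/2)_{N\in\N}$. Kousek \cite{Kousek} proved that $A$ contains $B+B$ for some infinite $B$ whenever $\dens_\Phi(A)$ and $\dens_{\Phi/2}(A)$ exist and have sum greater than $2-1/\ell$. His choice $\Psi=\Phi/2$ works here as well. Indeed, $|\Psi_N|=r|\Phi_N\cap2G|=(r/\ell+o(1))|\Phi_N|$, so $\Psi$ is a \Folner{} sequence by the estimate \eqref{eq:folner}. Also,
\[
\frac{|(A/2)\cap\Psi_N|}{|\Psi_N|}=\frac{|A\cap2G\cap\Phi_N|}{|2G\cap\Phi_N|}\geq\ell\,\dens_\Phi(A)-\ell+1-o(1).
\]
For $A_1=A/2$ and $A_2=A$, the right-hand side of \eqref{eq:corr} is therefore greater than $\ell$, and Theorem \ref{thm:dyn} applies.
\end{remark}

\end{document}
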